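\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lbar}{\overline{\mathcal L}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\M}{\mathrm M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\title{Two-torsion in Picard groups and an arithmetic Bertini regularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

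\begin{document}

\begin{abstract}
Let $\cX$ be a regular projective model of $\PP^1_\Q$ over $\Z$, and let $\Lbar$ be an ample hermitian line bundle on $\cX$. We prove that the proportion of sections of $\Lbar^{\otimes k}$ with norm at most $R_k$ whose divisor is regular tends to $\zeta_\cX(3)^{-1}$, provided $\log R_k$ exceeds a fixed multiple of $k\log k$. We also count binary forms with squarefree discriminant, with an error term that does not depend on the degree.

Both results follow from a tail estimate for irreducible forms of degree $n$ and height $H$ that saves a factor $H^{cn}$. Its proof uses a bound, uniform in the degree, for the average $2$-torsion in Picard groups of rings defined by binary forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bertini theorems over fields}
Over an infinite field, a general hyperplane section of a smooth projective variety is smooth. Over a finite field, one replaces hyperplanes with hypersurfaces of large degree and asks for a density. For a smooth variety $Y$, Poonen \cite{Poo04} proved that the smooth hypersurface sections have density $\zeta_Y(1+\dim Y)^{-1}$. For an irreducible variety of dimension at least $2$, the irreducible ones have density $1$ by \cite{CP16}.

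\subsection{The arithmetic case}
Let $\cX$ be a projective arithmetic variety of dimension at least $2$, with an ample hermitian line bundle $\Lbar$. Charles \cite{Cha17} proved that almost all sections of $\Lbar^{\otimes k}$ with norm at most $1$ have an irreducible divisor when $k$ is large. If $\cX$ is regular, one expects regular divisors to have density $\zeta_\cX(1+\dim\cX)^{-1}$. The difficulty is to rule out singular points of very large residue characteristic. This is a problem about square factors of a discriminant whose degree tends to infinity.

We solve this problem in genus zero, for balls whose radius grows slightly faster than exponentially.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $\cX$ be a regular projective arithmetic surface with $\cX_\Q\simeq\PP^1_\Q$, and let $\Lbar$ be an ample hermitian line bundle on $\cX$, of degree $d$ on $\cX_\Q$. Let $(R_k)$ be any sequence with $R_k\geq k^{C_0dk}$. Then
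$$\lim_{k\to\infty}\frac{|\{\sigma\in H^0(\cX,\mathcal L^{\otimes k}),\ \|\sigma\|_\infty\leq R_k,\ \mathrm{div}(\sigma)\textup{ is regular}\}|}{|\{\sigma\in H^0(\cX,\mathcal L^{\otimes k}),\ \|\sigma\|_\infty\leq R_k\}|}=\zeta_\cX(3)^{-1}.$$
\end{theorem}

\begin{remark}
This falls short of the expected statement in two ways. The density of \cite{Cha17} corresponds, after scaling the metric, to $\log R_k=O(k)$, and we miss that range by a factor $\log k$. We also prove nothing in higher genus or in higher dimension.
\end{remark}

On $\PP^1_\Z$ we obtain an error term. Write $B(n,H)$ for the set of integral binary forms of degree $n$ with coefficients in $[-H,H]$. In the next two statements, $c$, $C$, $n_0$ and the implied constants are absolute and positive.

\begin{theorem}\label{thm:forms}
Let $n\geq n_0$ and $H\geq n^{Cn}$. The proportion of those $f\in B(n,H)$ whose divisor is regular is
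$$\zeta(2)^{-1}\zeta(3)^{-1}+O(H^{-1/40}).$$
The proportion of those whose discriminant is squarefree is
$$\frac38\prod_{p>2}\Big(1-\frac1p\Big)^2\Big(1+\frac1p\Big)\Big(1+\frac1p-\frac1{p^2}\Big)+O(H^{-1/40}).$$
\end{theorem}

Most of the work goes into the following tail estimate.

\begin{theorem}\label{thm:tail}
Let $n\geq n_0$, $H\geq n^{Cn}$ and $Q\geq 1$. The proportion of those $f\in B(n,H)$ that are irreducible over $\Q$, and whose divisor is singular at a closed point with residue field $\F_p$ for some prime $p>Q$, is
$$O\big(Q^{-1}+H^{-cn}\big).$$
\end{theorem}

\begin{remark}
Some reducible forms have to be excluded. Those divisible by $X^2$ are singular above every prime, and their proportion is of order $H^{-2}$. We have not tried to optimize the constants.
\end{remark}

The closest earlier work is that of Bhargava, Shankar and Wang \cite{BSW1,BSW2}. They prove the two asymptotics of Theorem \ref{thm:forms} when $n$ is fixed and $H$ tends to infinity, and they also treat all small degrees. Their error term is $O_{n,\varepsilon}(H^{-\eta_n+\varepsilon})$, where $\eta_n=1/(5n)$ for odd $n$ and $\eta_n=1/(88n^6)$ for even $n$. Their tail estimate \cite[Theorem 5]{BSW2}, which allows squarefree moduli, saves at most the same power of $H$. Thus the exponent saved there tends to $0$ with $n$, whereas in Theorem \ref{thm:tail} it grows linearly.

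In arbitrary dimension, Poonen \cite[Theorem 5.1]{Poo04} obtains the expected density assuming the $abc$ conjecture, together with an auxiliary conjecture if the scheme is not projective. In his definition of density, the coefficients tend to infinity before the degree does. For the density of \cite{Cha17}, Xiaozong Wang \cite{Wan22} proves the expected result for singular points of residue characteristic at most $e^{\varepsilon k}$. We know of no earlier unconditional density theorem that covers all primes and a range of heights explicit in the degree.

\subsection{Strategy of the proofs}
Let $f$ be singular at a closed point $\m$ above $p$. A sum over all possible $\m$ is useless once $p>H^{n/2}$, since there are then about as many points as forms, or more. Instead, we group the points according to the smallest horizontal curve $V=\mathrm{div}(v)$ through them.

Singularity at $\m$ splits into two conditions. The first is that $f_{|V}$ has a double zero at $\m$. Once the rest of the divisor of $f_{|V}$ is known, the class of $\m$ in $\Pic(V)$ is known up to $2$-torsion. This gives the expected number of restrictions $f_{|V}$, multiplied by $|\Pic(V)[2]|$. The second condition bears on the derivative of $f$ normal to $V$. It is linear on the forms $f+v\tau$, and it provides the saving $H^{cn}$. Because this saving is so large, a crude average bound for the $2$-torsion is enough.

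The argument needs $V$ to be smaller than $\mathrm{div}(f)$. If it is not, then $p^2$ accounts for almost all of the discriminant of $f$, and the field defined by $f$ has small discriminant. We count such $f$ separately.

Several ingredients are adapted from earlier work. The correspondence between $2$-torsion classes and pairs of quadratic forms is due to Wood \cite{Woo14}. In fixed degree, such pairs are counted in \cite{Bha13,HSV18,Swa20}. Multiplying a form of even degree by a linear form is a device of \cite{BSW2}. Our treatment of fields of small discriminant follows the method of Couveignes \cite{Cou20}, with an argument on successive minima close to one in \cite{BSTTTZ}. Square factors were studied through factorization in an auxiliary number field by Nair \cite{Nai76}.

\subsection{Notation and definitions}
An arithmetic surface is an integral scheme of dimension $2$, flat and of finite type over $\Z$. Ampleness is understood as in \cite{Cha17}. We set $\zeta_\cX(s)=\prod_x(1-|k(x)|^{-s})^{-1}$, where $x$ runs through the closed points.

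We identify binary forms of degree $n$ with the group $\Z[X]_n$ of polynomials of degree at most $n$. Divisors, discriminants and irreducibility of elements of $B(n,H)$ refer to binary forms. In particular, an irreducible element has degree exactly $n$.

We write $\|w\|$ for the largest absolute value of a coefficient of $w$, and $\|w\|_1$, $\|w\|_2$ for the $\ell^1$ and $\ell^2$ norms. The Mahler measure $\M$ is multiplicative, and if $w$ has degree $N$, then
$$2^{-N}\|w\|_1\leq\M(w)\leq\|w\|_2,\qquad \M(w')\leq N\,\M(w).$$
The last inequality is proved in \cite{Mah61}. For the geometry of numbers we refer to \cite{Cas59}.

A \emph{point} is a maximal ideal $\m=(p,X-b)$ of $\Z[X]$, and $p$ always denotes its residue characteristic. The divisor of $f\neq0$ is singular at $\m$ if and only if $f\in\m^2$, that is, $p^2\mid f(b)$ and $p\mid f'(b)$. The ideal $\m^2$ has index $p^3$. Outside of \ref{subsection:main}, all implied constants are absolute.

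\subsection{Outline of the paper}
In section \ref{section:curves}, we count sections with a double zero on a fixed arithmetic curve. Section \ref{section:estimates} contains the bounds for $2$-torsion and for fields of small discriminant. We prove Theorem \ref{thm:tail} in section \ref{section:tail}, and the other two theorems in section \ref{section:proofs}.

\section{Some results on arithmetic curves}\label{section:curves}

\subsection{Definitions and basic properties}\label{subsection:rings}
Let $v=aX^N+a_1X^{N-1}+\dots+a_N$ be a primitive separable polynomial of degree $N\geq1$. Let $\theta$ be the image of $X$ in $K=\Q[X]/(v)$. We use the following facts from \cite[section 2]{Woo11}, which are immediate if $N=1$.

The divisor of $v$ in $\PP^1_\Z$ is the spectrum of an order $R=R_v$ of $K$, with discriminant $\disc(v)$ and basis
$$1,\quad a\theta,\quad a\theta^2+a_1\theta,\quad\dots,\quad a\theta^{N-1}+\dots+a_{N-2}\theta.$$
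The fractional ideal $I=R+R\theta$ is invertible, $[I:R]=|a|$, and $I^k$ is the module of sections of $\mathcal O(k)$ on $\Spec R$. Furthermore,
\begin{equation}\label{eq:dual}
I^{N-2}=\Z+\Z\theta+\dots+\Z\theta^{N-2}+\Z a\theta^{N-1}.
\end{equation}

Set $\ell(\alpha)=\Tr(\alpha/v'(\theta))$. By Euler's formula, $a\ell(\alpha)$ is the coefficient of $\theta^{N-1}$ in $\alpha$, and the coefficients of $v(X)/(X-\theta)$ form the basis dual to $(\theta^i)_{i<N}$ for the pairing $\ell(\alpha\beta)$. Hence $I^{N-2}$ is the dual lattice of $R$.

Let $\m$ be a point with $v\in\m$ and $v'\notin\m$. Then $\Spec R$ is \'etale over $\Z$ at $\m$, so $\m$ defines an invertible prime ideal $\p$ of norm $p$. Taking a derivative, we also see that for $\tau\in\Z[X]$,
\begin{equation}\label{eq:normal}
v\tau\in\m^2\iff\tau\in\m.
\end{equation}
Assume that $v$ is irreducible, and let $w\in\Z[X]_k$ be prime to $v$. The divisor of $w$ on $\Spec R$ is the invertible ideal $w(\theta)I^{-k}$, whose norm is
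\begin{equation}\label{eq:resultant}
|a|^k\,|\Nm w(\theta)|\leq\M(v)^k\|w\|_1^N.
\end{equation}
If $w\in(v)+\m^2$, this ideal is divisible by $\p^2$, so its norm is at least $p^2$.

\begin{lemma}\label{lemma:ideals}
Let $R$ be an order of rank $N$, and let $Y,n\geq1$. As $\z$ runs through the invertible ideals of $R$ of norm at most $Y$, we have
$$\sum_\z\frac1{\Nm\z}\leq Y^{1/n}(n+1)^{2N}.$$
\end{lemma}

\begin{proof}
Set $s=1+1/n$. The series $\sum(\Nm\z)^{-s}$, taken over all invertible ideals, is a product of local factors. Let $A$ be the completion of $R$ at a maximal ideal of norm $q$ above $p$, with Haar measure of mass $1$. The generators of a principal ideal $\z$ of $A$ form a set of measure $(1-1/q)/\Nm\z$. For proper ideals, these sets are disjoint subsets of the maximal ideal, so the sum of the $1/\Nm\z$ is at most $2/q$. The local factor is thus at most $1+2q^{-s}\leq(1-p^{-s})^{-2}$. There are at most $N$ maximal ideals above $p$, so the series is at most $\zeta(s)^{2N}\leq(n+1)^{2N}$.
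\end{proof}

\subsection{Sections with a double zero}

\begin{proposition}\label{prop:tangent}
Let $n\geq2$ and $H,P\geq1$. Let $v$ be primitive and irreducible, of degree $1\leq N\leq n$, with $\M(v)\leq H$. Let $\Sigma$ be a set of points $\m$ such that
\begin{enumerate}[(i)]
\item $P\leq p<2P$, $v\in\m$ and $v'\notin\m$;
\item every nonzero $w\in\m$ of degree less than $N$ satisfies $\M(w)\geq\M(v)/n!$.
\end{enumerate}
Then the elements of $B(n,H)$ that are prime to $v$ and belong to $\m^2$ for some $\m\in\Sigma$ lie in at most
$$n^{O(n^2)}H^{O(1)}\,|\Pic(R_v)[2]|\,\frac{H^N\M(v)^{n-N}}{P}$$
classes modulo $v$.
\end{proposition}

\begin{proof}
We first move the roots of $v$ to a bounded region. Choose an integer $k\in[0,n]$ at distance at least $1/2$ from all of them, and use $t=1/(X-k)$ as a coordinate on $\PP^1_\Z$. This substitution and its inverse multiply the norm of a form of degree at most $n$ by at most $n^{O(n)}$. Denote the transform of a form $w$ by $\tilde w$. The roots of $\tilde v$ have absolute value at most $2$, and its leading coefficient $a=v(k)$ satisfies
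$$n^{-O(n)}\M(v)\leq|a|\leq n^{O(n)}\M(v).$$
We use the notation of \ref{subsection:rings} for $\tilde v$. The ring $R$ is unchanged.

Use the basis $(\theta^i)_{i<N}$ to endow $K_\R$ with a Lebesgue measure and a sup norm $\|\cdot\|$. Let $|\alpha|$ be the operator norm of multiplication by $\alpha$. The elementary and complete symmetric functions of degree at most $2n$ in the roots of $\tilde v$ are bounded by $e^{O(n)}$. Euclidean division then gives $\|\theta^i\|\leq e^{O(n)}$ for $i\leq2n$, so that
$$\|\alpha\|\leq|\alpha|\leq e^{O(n)}\|\alpha\|.$$

The class of $f$ modulo $v$ is determined by $F=\tilde f(\theta)\in K^*$, and $|F|\leq n^{O(n)}H$. For each $F$ to be counted, choose a corresponding $\m\in\Sigma$ and write
$$FI^{-n}=\p^2\z.$$
By \eqref{eq:resultant}, $\z$ is an invertible ideal of norm at most $((n+1)H^2)^n$.

Fix $\z$, and let $\Omega=\{\delta\in K_\R,\ |\delta|\leq1/100\}$. Each set $F(1+\Omega)$ has volume
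$$|\Nm F|\,\mathrm{vol}(\Omega)\geq e^{-O(n^2)}P^2\Nm\z/|a|^n,$$
and lies in the ball of radius $n^{O(n)}H$. A maximal family of pairwise disjoint sets of this kind therefore has at most
\begin{equation}\label{eq:cells}
n^{O(n^2)}\frac{H^N|a|^n}{P^2\Nm\z}
\end{equation}
members. Assign each $F$ to a member that meets $F(1+\Omega)$. This splits the $F$ into groups, and two elements $F,F_1$ of one group satisfy $|F/F_1-1|\leq1/10$.

We subdivide each group three times. At each stage, $F_1$ denotes a chosen element of the current part, and $\p_1$ its prime. Since $F/F_1$ generates $(\p\p_1^{-1})^2$, the class of $\p$ in $\Pic(R)$ takes at most $|\Pic(R)[2]|$ values. After fixing it, we can write $F/F_1=u\psi^2$, where $\psi$ generates $\p\p_1^{-1}$ and $u\in R^*$. Next, fix the class of $u$ in $R^*/R^{*2}$, a group of order at most $2^N$. Then $F/F_1=\phi^2$, where $\phi$ generates $\p\p_1^{-1}$. Finally, we have $\phi=\epsilon\sqrt{F/F_1}$, where the square root is given by the binomial series and $\epsilon\in K_\R$ has square $1$. Fix $\epsilon$, in one of at most $2^N$ ways. With a last choice of $F_1$, every $F$ in the part has the form
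$$F=F_1\phi^2,\qquad\phi\in\p_1^{-1},\qquad|\phi|\leq2.$$

It remains to count these $\phi$. The lattice $\p_1^{-1}$ has covolume $|a|^{N-1}/\Nm\p_1$, and its dual is $\p_1I^{N-2}$. We claim that every nonzero $\beta$ in the dual satisfies
$$\sup_{\|\alpha\|\leq1}|\ell(\alpha\beta)|\geq n^{-O(n)}.$$
If the integer $\ell(\beta)$ is nonzero, take $\alpha=1$. Otherwise, by \eqref{eq:dual}, we have $\beta=\tilde w(\theta)$ for an integral form $w$ of degree $N-2$. This form vanishes at the point defining $\p_1$, so $(ii)$ gives $\|\beta\|\geq n^{-O(n)}|a|$. By Euler's formula, each coordinate of $\beta$ equals $a\ell(\alpha\beta)$ for some $\alpha$ with $\|\alpha\|\leq3^N$. This proves the claim.

By Mahler's transference theorem, all successive minima of $\p_1^{-1}$ are at most $n^{O(n)}$, and so is its covering radius. Comparing volumes, we find at most $n^{O(n^2)}P/|a|^{N-1}$ elements $\phi$. Multiply this by $4^N|\Pic(R)[2]|$ and by \eqref{eq:cells}, and sum over $\z$ using Lemma \ref{lemma:ideals}.
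\end{proof}

\section{Preliminary estimates}\label{section:estimates}

\subsection{An upper bound for the number of pairs of quadratic forms}

\begin{proposition}\label{prop:pencils}
Let $N,Y\geq1$. Consider the pairs $(A,B)$ of integral symmetric bilinear forms on $\Z^N$ such that
\begin{enumerate}[(i)]
\item $\det(XA-B)$ is separable of degree $N$;
\item there is a euclidean norm for which $\Z^N$ has covolume at most $Y^{1/2}$, and such that $|A(s,s')|$ and $|B(s,s')|$ are at most $|s|\,|s'|$ for all $s,s'$.
\end{enumerate}
They form at most $(2N)^{O(N^2)}Y^{N+2}$ orbits under $\mathrm{GL}_N(\Z)$.
\end{proposition}

\begin{proof}
For each orbit, choose a norm as in $(ii)$, with successive minima $\lambda_1\leq\dots\leq\lambda_N$. There is a basis $(b_i)$ with $|b_i|\leq N\lambda_i$. Let $t_i$ be the least element of $2^\Z$ that is at least $N\lambda_i$, and set $u_i=\log t_i$. Minkowski's second theorem gives
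$$S:=u_1+\dots+u_N\leq\tfrac12\log Y+O(N\log2N).$$

Suppose that $t_it_{N-i}<1$ for some $1\leq i\leq N/2$. Then $A$ and $B$ vanish on $(b_k,b_l)$ whenever $k\leq i$ and $l\leq N-i$. It follows that the binary form $\det(XA-ZB)$ is divisible by the square of an $i\times i$ minor, contrary to $(i)$. Therefore
\begin{equation}\label{eq:cusp}
u_i+u_{N-i}\geq0\qquad(1\leq i\leq N-1).
\end{equation}
We also have $u_N\geq0$, since $A\neq0$. Summing \eqref{eq:cusp} gives $u_N\leq S$, so all the $u_i$ lie in $[-S,S]$. Since $(\log Y)^N\leq N^NY$, the sequence $(t_i)$ takes at most $(2N)^{O(N)}Y$ values. Fix one of them.

The vectors $b_j'=b_j+\sum_{i<j}m_{ij}b_i$, for integers $|m_{ij}|\leq t_j/t_i$, give at least $\prod_{i<j}t_j/t_i$ bases with $|b_j'|\leq Nt_j$. By $(i)$, the automorphism group of $(A,B)$ has order at most $2^N$, so at most $2^N$ of these bases give the same pair of matrices. The $(i,j)$ entries of these matrices are bounded by $N^2t_it_j$. The number of orbits is thus at most
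$$(2N)^{O(N^2)}\prod_{i\leq j}\max(1,t_it_j)^2\prod_{i<j}\frac{t_i}{t_j}.$$
Since $\prod_{i\leq j}(t_it_j)^2=e^{2(N+1)S}$, it is enough to prove
\begin{equation}\label{eq:combinatorial}
2\sum_{i\leq j}\max(0,-u_i-u_j)\leq\sum_{k<l}(u_l-u_k).
\end{equation}
By \eqref{eq:cusp}, only the terms with $i+j<N$ contribute on the left, and for these
$$\max(0,-u_i-u_j)\leq\min(u_{N-i}-u_j,\ u_{N-j}-u_i).$$
If $i<j$, we use the terms $(k,l)=(j,N-i)$ and $(i,N-j)$ on the right. If $i=j$, we use $(i,N-i)$ and $(i,N)$. In the first three families we have $l<N$, and $k+l$ is respectively greater than, less than and equal to $N$. So no term is used twice, and \eqref{eq:combinatorial} follows.
\end{proof}

\subsection{An upper bound for the average $2$-torsion}

\begin{proposition}\label{prop:torsion}
Let $N,Y\geq1$. As $v$ runs through the primitive irreducible polynomials of degree $N$ with $\M(v)\leq Y$, we have
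$$\sum_v|\Pic(R_v)[2]|\leq(2N)^{O(N^2)}Y^{N+3}.$$
\end{proposition}

\begin{proof}
Assume first that $N$ is odd. We prove the bound with exponent $N+2$, allowing all primitive separable $v$. Represent a $2$-torsion class by an invertible ideal $\mathfrak a$, and choose $\delta\in K^*$ with $\delta\mathfrak a^2=R$. On $\Lambda=\mathfrak aI^{(N-3)/2}$, define
$$A(s,s')=\ell(\delta ss'),\qquad B(s,s')=\ell(\delta\theta ss').$$
We have $\delta\Lambda^2I=I^{N-2}$. Hence both forms are integral, and the dual of $\Lambda$ with respect to $A$ is $\Lambda I$. So $|\det A|=|a|$. As $A^{-1}B$ is multiplication by $\theta$, we get $\det(XA-B)=\pm v$. Set
$$|s|^2=\sum_{\iota:K\to\mathbb C}\Big|\iota\Big(\frac{\delta s^2}{v'(\theta)}\Big)\Big|\max(1,|\iota(\theta)|).$$
By the Cauchy--Schwarz inequality, this norm bounds $A$ and $B$ as in Proposition \ref{prop:pencils}. The square of the covolume of $\Lambda$ is $|\det A|\prod_\iota\max(1,|\iota(\theta)|)=\M(v)$.

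The orbit of $(A,B)$ determines $\pm v$ and the action of $\theta$ on $\Lambda_\Q$. It therefore determines the $R$-module $\Lambda$, and hence the class of $\mathfrak a$. Proposition \ref{prop:pencils} gives the bound.

If $N$ is even, then $Xv$ is primitive and separable of odd degree, and $\M(Xv)=\M(v)$. The scheme $\Spec R_v$ is closed in $\Spec R_{Xv}$. Restriction of line bundles is surjective, since every class on $\Spec R_v$ is represented by a Cartier divisor that avoids the other component. Both Picard groups are finite, so $|\Pic(R_v)[2]|\leq|\Pic(R_{Xv})[2]|$, and the odd case applies.
\end{proof}

\subsection{Fields of small discriminant}

\begin{proposition}\label{prop:fields}
Let $\eta=2^{-19}$, let $n$ be large enough, and let $H\geq1$. At most $e^{O(n^2)}H^{n/2+1}$ irreducible elements of $B(n,H)$ define a number field $K$ with $|\disc K|\leq H^{\eta n}$.
\end{proposition}

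\begin{proof}
Set $r=2^9$, $J=\lfloor n/r\rfloor$ and $D=16rJ$, so that $15n\leq D\leq16n$. Let $f$ be as in the statement, let $\theta\in K$ be a root, and write $d_K=|\disc K|$. The \emph{size} of an element of $K$ is the largest absolute value of its conjugates.

The successive minima of $\mathcal O_K$ for the size are at least $1$, and their product is at most $d_K^{1/2}$. So the integers of size at most $d_K^{1/n}$ span a subspace of dimension greater than $n/2$. This subspace is not totally isotropic for any form $\Tr(\xi\alpha\beta)$ with $\xi\neq0$. Hence its pairwise products span $K$, and $K$ has a basis of integers of size at most $d_K^{2/n}$.

Consider the condition on $\alpha\in K$ that the $\alpha^i\theta^k$, for $0\leq i<r$ and $0\leq k<J$, be linearly independent over $\Q$. It holds for $\alpha=\theta^J$. So it is implied by the nonvanishing of a nonzero polynomial of degree at most $rn$ in the coordinates of $\alpha$. We can therefore fix $\alpha\in\mathcal O_K$ that satisfies it and has size at most $A=rn^2d_K^{2/n}$.

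Let $\mathcal G$ be the lattice, of rank $D$, of those $G\in\Z[U,X]$ with $\deg_UG<4r$ and $\deg_XG<4J$. If $\|G\|\leq L$, then $G(\alpha,\theta)$ belongs to the fractional ideal $(\mathcal O_K+\theta\mathcal O_K)^{4J}$, and its image under each embedding $\iota$ is bounded by
$$\rho_\iota=DLA^{4r}\max(1,|\iota(\theta)|)^{4J}.$$
The quotient of $\prod\rho_\iota$ by the norm of this ideal is at most $Z_0=(DLA^{4r})^n\M(f)^{4J}$. Distinct elements of the ideal are thus at distance at least $Z_0^{-1/n}$ for the norm $\max_\iota|\iota(\cdot)|/\rho_\iota$. So $G(\alpha,\theta)$ takes at most $3^nZ_0\leq L^nZ$ values, where
$$Z=n^{O(n)}H^{8r\eta n+4n/r}$$
can be chosen independent of $f$.

Take $L=\lceil3^{16}Z^{1/n}\rceil$, and apply the pigeonhole principle to the polynomials with coefficients in $[0,L]$. The number of $G\in\mathcal G$ with $\|G\|\leq L$ and $G(\alpha,\theta)=0$ is at least
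$$L^{D-n}/Z\geq3^{16n}L^{D-2n}>(2L+1)^{3D/4}.$$
These relations therefore span a subspace of dimension greater than $3D/4$.

Choose a nonzero one, and let $G_1$ be an irreducible factor of it that vanishes at $(\alpha,\theta)$. Gelfond's inequality gives $\|G_1\|\leq e^{O(n)}L$. By the choice of $\alpha$, we have $\deg_UG_1\geq r$ or $\deg_XG_1\geq J$. So the multiples of $G_1$ in $\mathcal G$ have rank at most $3D/4$, and there is a relation $G_2$ prime to $G_1$ with $\|G_2\|\leq L$.

By B\'ezout's theorem, the pair $(G_1,G_2)$ leaves $O(n^2)$ possibilities for $\theta$. Each $\theta$ is a root of at most $2H$ irreducible elements of $B(n,H)$. Finally, the number of pairs is at most
$$(e^{O(n)}L)^{2D}\leq e^{O(n^2)}Z^{32}\leq e^{O(n^2)}H^{n/4+n/4}.\qedhere$$
\end{proof}

\section{Singular points of large residue characteristic}\label{section:tail}

\subsection{Setup}\label{subsection:setup}
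Fix $\gamma=2^{-22}$ and $c=\gamma^2/4$. We assume that $n\geq n_0$ and $H\geq n^{Cn}$, where $n_0$ and $C$ are large enough absolute constants. Set
$$T=H^{1/n}\geq n^C,\qquad m=\lfloor n/8\rfloor.$$
A \emph{box of modulus $E$}, where $E$ is a positive integer, is a subset of $B(n,H)$ of the form
$$\cB=f_0+E\cdot B(n,H_0),\qquad H_0\geq H^{1-c}.$$
In this section we prove the following statement.

\begin{theorem}\label{thm:box}
Let $\cB$ be a box of modulus $E$, and let $Q\geq1$. The proportion of those $f\in\cB$ that are irreducible and belong to $\m^2$ for some point $\m$ with $p>Q$ and $p\nmid E$ is $O(Q^{-1}+H^{-cn})$.
\end{theorem}

Theorem \ref{thm:tail} follows by taking $\cB=B(n,H)$ and using the symmetry $X\mapsto1/X$ for the points at infinity.

For $j\geq1$, define
$$\cS_j=\{w\in\Z[X]_j\setminus\{0\},\ (\deg w)!\,\M(w)\leq T^j\}.$$
These sets increase with $j$. Each contains the divisors of its elements, and the derivatives of its nonconstant elements. For $1\leq i\leq n$, let
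$$W_i=B(i,U_i),\qquad U_i=\frac{T^i}{2(i+1)!}\geq\Big(\frac T{4n}\Big)^i.$$
The difference of two distinct elements of $W_i$ has $\ell^1$ norm at most $T^i/i!$, so it belongs to $\cS_i$.

The \emph{level} of a point $\m$ is the least $j$ such that $\m$ meets $\cS_j$. If $i<j$ and $i\leq n$, then $W_i$ injects into $\Z[X]/\m$, and so
\begin{equation}\label{eq:level}
p\geq|W_i|\geq(T/4n)^{i(i+1)}.
\end{equation}
Choose an element $v_\m$ of $\m\cap\cS_j$ of least degree. Replacing it with a factor, we may assume that it is either $p$ or a nonconstant primitive irreducible polynomial. In the second case, minimality shows that $v_\m'\notin\m$, and that condition $(ii)$ of Proposition \ref{prop:tangent} holds.

\begin{lemma}\label{lemma:translate}
Let $\cB$ be a box of modulus $E$, and let $\Gamma\subset\Z[X]_n$ be a subgroup such that multiplication by $E$ is injective on $\Z[X]_n/\Gamma$. If $B(n,H^{1-\gamma})$ meets at least $\nu$ classes modulo $\Gamma$, then $|\cB\cap\Gamma|/|\cB|=O(1/\nu)$.
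\end{lemma}

\begin{proof}
The set of $g\in B(n,H_0)$ with $f_0+Eg\in\Gamma$ lies in one class modulo $\Gamma$. So it has $\nu$ disjoint translates in $B(n,H_0+H^{1-\gamma})$. The latter set has at most $(1+O(H^{-\gamma/2}))^{n+1}|\cB|=O(|\cB|)$ elements.
\end{proof}

\subsection{Points of small level}
For a polynomial $v$ of degree $N$, set
$$s(v)=N\log T+\log\M(v).$$
Let $\mathcal V$ be the set of nonconstant primitive irreducible elements of $\cS_{\lfloor\gamma n\rfloor}$. If $v\in\mathcal V$ and $k\log T\leq s(v)<(k+1)\log T$, then $k\geq1$ and $\|v\|\leq T^{2k}$. There are at most $(3T^{2k})^{\gamma n+1}\leq T^{kn/40}$ such $v$. Therefore
\begin{equation}\label{eq:sum}
\sum_{v\in\mathcal V}e^{-ns(v)/20}=O(H^{-1/40}).
\end{equation}

\begin{lemma}\label{lemma:restriction}
If $v\in\mathcal V$ and $n/10\leq i\leq n$, then $W_i$ meets at least $e^{(i-2\gamma n)s(v)}$ classes modulo $v$.
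\end{lemma}

\begin{proof}
Let $N=\deg v$. For any monic real polynomial $\tau$, we have $\|v\tau\|_2\geq\M(v)$. So the Gram--Schmidt lengths of $v,Xv,\dots,X^{i-N}v$ are at least $\M(v)$. Two elements of $W_i$ are at euclidean distance at most $2\sqrt{i+1}\,U_i$, and $U_i\geq\M(v)$. A class modulo $v$ therefore contains at most
$$\big(1+4\sqrt{i+1}\,U_i/\M(v)\big)^{i+1-N}\leq\big(4nU_i/\M(v)\big)^{i+1-N}$$
elements of $W_i$. As $|W_i|\geq U_i^{i+1}$, the logarithm of the number of classes is at least
$$i\,s(v)-N\log\M(v)-2Ni\log(4n).$$
Each of the two subtracted terms is at most $\gamma n\,s(v)$, because $N\leq\gamma n$ and $T\geq n^C$.
\end{proof}

\begin{proposition}\label{prop:small}
In Theorem \ref{thm:box}, the points of level at most $\gamma n$ contribute $O(Q^{-1})$.
\end{proposition}

\begin{proof}
Suppose first that $\m\cap\cS_m$ contains two polynomials $w_1,w_2$ without a common complex root. This includes the case $w_1=w_2=p$. The polynomials $X^iw_k^2$ of degree at most $n$ belong to $\m^2$, span $\R[X]_n$, and have norm at most $2^nH^{1/4}$. So each of the $p^3$ classes modulo $\m^2$ has a representative of norm at most $(n+1)2^nH^{1/4}\leq H^{1-\gamma}$. By Lemma \ref{lemma:translate}, the point $\m$ contributes $O(p^{-3})$. There are $p$ points above $p$, so the total is $O(Q^{-1})$.

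For the remaining points, $v=v_\m$ belongs to $\mathcal V$ and divides every element of $\m\cap\cS_m$. Write $s=s(v)$. Elements of $W_m$ that are distinct modulo $v$ are distinct modulo $\m$, so Lemma \ref{lemma:restriction} gives $\log p\geq(m-2\gamma n)s$. We may assume that $\m^2$ contains an irreducible element of $B(n,H)$, and then \eqref{eq:resultant} gives $2\log p\leq(n+1)s$.

Let $i$ be the largest integer with $i\leq(1-\gamma)n$ and $is<2\log p$. The two bounds on $p$ show that
$$i\geq n/10,\qquad is\geq2\log p-2\gamma ns.$$
Let $w$ and $\tau$ run through systems of representatives modulo $v$ in $W_i$ and $W_m$ respectively. We claim that the $w+v\tau$ are distinct modulo $\m^2$.

Indeed, suppose that $w_1+v\tau_1\equiv w_2+v\tau_2$. Then $w_1-w_2\in(v)+\m^2$. If $w_1\neq w_2$, then \eqref{eq:resultant} gives $p^2\leq e^{is}$, which is false. So $w_1=w_2$. By \eqref{eq:normal}, we get $\tau_1-\tau_2\in\m$, and hence $\tau_1=\tau_2$.

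The $w+v\tau$ have norm at most $H^{1-\gamma}$. By Lemma \ref{lemma:restriction}, their number is at least
$$e^{(i+m-4\gamma n)s}\geq p^2e^{ns/20}.$$
By Lemma \ref{lemma:translate}, the point $\m$ contributes $O(p^{-2}e^{-ns/20})$. A given $v$ lies in at most $n$ points above each prime. By \eqref{eq:sum}, the total is $O(nH^{-1/40}Q^{-1})=O(Q^{-1})$.
\end{proof}

The same estimates control reducible forms, as we will need in section \ref{section:proofs}.

\begin{lemma}\label{lemma:reducible}
In any box, the proportion of forms that are not irreducible is $O(H^{-1/40})$.
\end{lemma}

\begin{proof}
The polynomials of degree less than $n$ have proportion $O(1/H_0)$. Those with a factor in $\mathcal V$ have proportion $O(H^{-1/40})$, by Lemma \ref{lemma:translate}, Lemma \ref{lemma:restriction} with $i=m$, and \eqref{eq:sum}.

Write any other reducible form as $f=v\tau$, where $v$ is a nonconstant primitive irreducible factor with $s(v)$ minimal. Put $\deg v=\alpha n$ and $\M(v)=H^\beta$. We have $\alpha+\beta\leq3/2$ because $2s(v)\leq s(f)$, and $\alpha+\beta\geq\gamma/2$ because $v\notin\mathcal V$. Fix $\deg v$, and fix $\M(v)$ up to a factor $2$. Bounding coefficients by Mahler measures, we find at most
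$$e^{O(n^2)}H^{1+n(\alpha\beta+(1-\alpha)(1-\beta))}$$
pairs $(v,\tau)$. Now
$$\alpha\beta+(1-\alpha)(1-\beta)\leq1-(\alpha+\beta)+\tfrac12(\alpha+\beta)^2\leq1-\gamma/3.$$
So there are at most $H^{(1-\gamma/4)n}$ such forms in all, whereas a box has at least $H^{(1-c)n}$ elements.
\end{proof}

\subsection{Points of intermediate level}

\begin{proposition}\label{prop:middle}
At most $H^{(1-2c)n}$ irreducible elements of $B(n,H)$ belong to $\m^2$ for a point $\m$ whose level $j$ satisfies $\gamma n<j\leq(1-\gamma)n$.
\end{proposition}

\begin{proof}
We write $Y\lesssim Y'$ for $Y\leq n^{O(n^2)}H^{O(1)}Y'$. Fix $j$. For a point of level $j$, inequality \eqref{eq:level} with $i=j-1$ gives
\begin{equation}\label{eq:large-p}
p>T^j,\qquad T^{j^2}\lesssim p.
\end{equation}
In particular, $v_\m$ is not constant. Fix $v\in\cS_j$, of degree $N$, and a power $P$ of $2$. Let $\Sigma$ be the set of points of level $j$ with $v_\m=v$ and $P\leq p<2P$. By Proposition \ref{prop:tangent}, the irreducible forms singular at a point of $\Sigma$ lie in
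\begin{equation}\label{eq:classes}
\lesssim|\Pic(R_v)[2]|\,H^N\M(v)^{n-N}P^{-1}
\end{equation}
classes modulo $v$. By \eqref{eq:resultant}, each class leaves $O(n\log H)$ possibilities for $\m$.

Fix the class and the point. By \eqref{eq:normal}, two of the corresponding forms differ by $v\tau$, where
$$\tau\in\m\cap B(n-N,L),\qquad L=4^nH/\M(v).$$
Let $i=\lfloor\gamma n\rfloor$. Since $j\leq(1-\gamma)n$, we have $W_i\subset B(n-N,L)$. Since $i<j$, the elements of $W_i$ are distinct modulo $\m$. So the translates of $\m\cap B(n-N,L)$ by the elements of $W_i$ are disjoint subsets of $B(n-N,2L)$. The number of $\tau$ is therefore at most
\begin{equation}\label{eq:lifts}
(5L)^{n-N+1}/|W_i|\lesssim(H/\M(v))^{n-N}H^{-\gamma^2n}.
\end{equation}

Multiply \eqref{eq:classes} by \eqref{eq:lifts}, and sum over $P$ using \eqref{eq:large-p}. The contribution of $v$ is
$$\lesssim|\Pic(R_v)[2]|\,T^{-j^2}H^{(1-\gamma^2)n}.$$
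By Proposition \ref{prop:torsion}, the sum of $|\Pic(R_v)[2]|$ over the relevant $v\in\cS_j$ is $\lesssim T^{j^2}$. After summing over $j$, we obtain at most
$$n^{O(n^2)}H^{(1-4c)n+O(1)}$$
forms. This is at most $H^{(1-2c)n}$ if $C$ and $n_0$ are large enough.
\end{proof}

\subsection{End of the proof}
Let $f\in B(n,H)$ be irreducible and belong to $\m^2$, where $\m$ has level greater than $(1-\gamma)n$. Inequality \eqref{eq:level} with $i=\lfloor(1-\gamma)n\rfloor$ gives
$$p\geq H^{(1-3\gamma)n}.$$
In particular $p>H$, so the primitive part $g$ of $f$ belongs to $\m^2$. The order $R_g$ is then not regular at a prime above $p$, and $p$ divides its index in the maximal order of its fraction field $K$. Since $|\disc g|\leq n^n\M(g)^{2n-2}\leq H^{2n}$, we find
$$|\disc K|\leq H^{2n}/p^2\leq H^{6\gamma n}\leq H^{\eta n}.$$
By Proposition \ref{prop:fields}, there are at most $H^{(1-2c)n}$ such $f$.

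A box has at least $H^{(1-c)n}$ elements. So these forms, together with those of Proposition \ref{prop:middle}, have proportion $O(H^{-cn})$. With Proposition \ref{prop:small}, this proves Theorem \ref{thm:box}.\qed

\section{Proofs of the main results}\label{section:proofs}

\subsection{Proof of Theorem \ref{thm:forms}}
We keep the notation of \ref{subsection:setup}. Consider the following two conditions on a form $f$ of degree $n\geq5$:
\begin{enumerate}[(a)]
\item $\mathrm{div}(f)$ is regular of dimension $1$ at all its points above $p$;
\item $p^2\nmid\disc f$.
\end{enumerate}
Both depend only on $f$ modulo $p^2$, and (b) implies (a). Their densities are computed in \cite[Appendix]{BSW2}. That of (a) is $(1-p^{-2})(1-p^{-3})$. That of (b) is $3/8$ for $p=2$, and $(1-p^{-1})^2(1+p^{-1})(1+p^{-1}-p^{-2})$ for odd $p$. Both are $1-O(p^{-2})$.

The next proposition combines Theorem \ref{thm:box} with the sieve of Ekedahl \cite{Eke91}, see also \cite{Bha14}. We give the details to keep track of the degree.

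\begin{proposition}\label{prop:all-primes}
In a box of modulus $E$, the proportion of those $f$ such that $p^2\mid\disc f$ for some prime $p>Q$ not dividing $E$ is $O(Q^{-1}+H^{-1/40})$.
\end{proposition}

\begin{proof}
Set $z=H^{1/8}$. If $p\leq z$ and $p\nmid E$, the box is equidistributed modulo $p^2$ up to a factor $1+O(np^2/H_0)$. These primes contribute $O(Q^{-1})$.

Write $f=a_0X^n+\dots+a_n$. Let $p>z$, so that $p>n$, and assume that $p^2\mid\disc f$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $p$ divides $a_0$ and $a_1$;
\item $(i)$ fails, and the gcd of $f$ and $f'$ in $\F_p[X]$ has degree at least $2$;
\item $f\in\m^2$ for a point $\m$ above $p$.
\end{enumerate}
Indeed, if $(i)$ and $(ii)$ fail, the reduction of $f$ has exactly one multiple root, which is double and lies in $\F_p$. By Hensel's lemma, $f$ has a monic quadratic factor over $\Z_p$ whose discriminant is divisible by $p^2$. Completing the square gives $(iii)$.

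Case $(iii)$ is covered by Theorem \ref{thm:box} and Lemma \ref{lemma:reducible}. Case $(i)$ has proportion $O(1/z)$, since a nonzero $a_0$ has at most $8$ prime factors greater than $z$.

For $(ii)$, consider
$$\Delta(y)=\disc(f-a_n+y)=\pm n^na_0^{n-1}\prod_{f'(\xi)=0}(f(\xi)-a_n+y),\qquad\mathcal D=a_0\,\mathrm{Res}_y(\Delta,\Delta').$$
Then $\mathcal D$ is a polynomial of degree $O(n^2)$ in $a_0,\dots,a_{n-1}$. It is nonzero, because $X^n-X$ has distinct critical values. So it vanishes on a proportion $O(n^2/H_0)$ of the box.

Fix $a_0,\dots,a_{n-1}$ with $\mathcal D\neq0$. In case $(ii)$, either $p\mid a_0$ or $a_n$ is a multiple root of $\Delta$ modulo $p$. Either way $p\mid\mathcal D$. As $|\mathcal D|\leq H^{O(n^2)}$, this leaves $O(n^2)$ primes $p>z$. For each of them, $f'$ is nonzero modulo $p$ and shares a root with $f$, so $a_n$ lies in one of at most $n$ classes. Case $(ii)$ thus has proportion $O(n^3/z)=O(H^{-1/40})$.
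\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Choose one of the conditions (a) and (b), and call a prime \emph{bad} for $f$ if the condition fails there. For squarefree $q$, let $\rho(q)$ be the density of the forms for which all prime factors of $q$ are bad. Then $\rho(q)=O(q^{-3/2})$. Let $z=H^{1/8}$. For $q\leq z^2$, the corresponding proportion in $B(n,H)$ is $\rho(q)(1+O(nH^{-1/2}))$.

Let $b(f)$ be the product of the bad primes up to $z$. If $b(f)>1$, choose a prime factor $p_1$ and pair each divisor $q$ prime to $p_1$ with $p_1q$. This gives, for every $f$,
$$\Big|\mathbf 1_{b(f)=1}-\sum_{q\mid b(f),\ q\leq z}\mu(q)\Big|\leq\sum_{q\mid b(f),\ z<q\leq z^2}1.$$
Averaging over $f$, we find that the proportion of forms with $b(f)=1$ is $\prod_p(1-\rho(p))+O(z^{-1/2})$. By Proposition \ref{prop:all-primes}, the proportion with a bad prime greater than $z$ is $O(H^{-1/40})$.
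\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsection:main}
Take $C_0=2C$, and write $n=dk$ and $R=R_k$. Implied constants may now depend on $\cX$ and $\Lbar$.

Choose a positive integer $D$ and an isomorphism $(\cX,\mathcal L)\simeq(\PP^1,\mathcal O(d))$ over $\Z[1/D]$. Both section rings are finitely generated, so there is an integer $b\geq0$ such that for all $k\geq1$,
$$D^{bk}\Z[X]_n\subset H^0(\cX,\mathcal L^{\otimes k})\subset D^{-bk}\Z[X]_n.$$
Identify $\sigma$ with $f=D^{bk}\sigma$. The sections then form a lattice $\Lambda$ with $E\Z[X]_n\subset\Lambda\subset\Z[X]_n$, where $E=D^{2bk}$. The norms $\|\sigma\|_\infty$ and $\|f\|$ agree up to a factor $e^{O(k)}$.

Let $\Lambda(r)$ be the set of sections of norm at most $r$. For a fixed positive integer $q$, the lattice $q\Lambda$ has covering radius $e^{O(k)}=o(R/n^2)$. Comparing volumes, we see that $\Lambda(R)$ is equidistributed modulo $q\Lambda$ up to a factor $1+o(1)$, and that
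\begin{equation}\label{eq:balls}
|\Lambda(R+R/n^2)|\sim|\Lambda(R)|.
\end{equation}

Set $H=Re^{\kappa k}$ and $H_0=Re^{-\kappa k}$. Here $\kappa>0$ is a constant, chosen so that $\Lambda(2R)\subset B(n,H)$ and $E\cdot B(n,H_0)\subset\Lambda(R/n^2)$. For large $k$, we have $H\geq n^{Cn}$ and $H_0\geq H^{1-c}$. The sets
$$f_0+E\cdot B(n,H_0),\qquad f_0\in\Lambda(R+R/n^2),$$
are then boxes of modulus $E$, and each element of $\Lambda(R)$ belongs to exactly $|B(n,H_0)|$ of them.

Fix $Q\geq D$. Sum Proposition \ref{prop:all-primes} over these boxes and use \eqref{eq:balls}. We find that the proportion of those $\sigma\in\Lambda(R)$ whose divisor is singular above a prime $p>Q$ is $O(Q^{-1})+o(1)$.

For the remaining primes, we use the following result of \cite[section 4]{Wan22}. For each fixed prime $p$, regularity of $\mathrm{div}(\sigma)$ above $p$ depends only on the class of $\sigma$ in $\Lambda/p^2\Lambda$, and the proportion of classes for which it holds tends to $\zeta_{\cX_p}(3)^{-1}$ as $k$ tends to infinity. Take $q=\prod_{p\leq Q}p^2$. By equidistribution modulo $q\Lambda$ and the Chinese remainder theorem, the proportion of those $\sigma\in\Lambda(R)$ with regular divisor is
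$$\prod_{p\leq Q}\zeta_{\cX_p}(3)^{-1}+O(Q^{-1})+o(1).$$
The theorem follows by letting $k$, and then $Q$, tend to infinity.\qed

\end{document}
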